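\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Enqueue}{\texttt{Enqueue}}
\newcommand{\Dequeue}{\texttt{Dequeue}}
\newcommand{\wild}{\texttt{?}}

\title{Streaming Pattern Matching with $d$ Wildcards\\ by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In streaming pattern matching with $d$ wildcards, a pattern of length $m$ has $d$ positions that match any character, and each of its occurrences in a streamed text must be reported as soon as it ends. Golan, Kopelowitz and Porat showed that $O(d\log m)$ words of space and $O(d+\log m)$ worst-case time per character suffice.

We give a short, self-contained proof of their theorem. The algorithm cuts the pattern at its wildcards and at the powers of two, and keeps one run-length encoded queue of fingerprints for each piece. The space bound comes from a chain of three equalities between text characters and a harmonic sum. We also give a short proof of their second result, an algorithm with $\tilde O(d^{1+\delta})$ space and $\tilde O(d^{1-\delta})$ amortized time per character.
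\end{abstract}

\section{Introduction}

We revisit \emph{pattern matching with $d$ wildcards} (PMDW). The input consists of a text $T=t_0\dots t_{n-1}$ over an alphabet $\Sigma$ and a pattern $P=p_0\dots p_{m-1}$ over $\Sigma\cup\{\wild\}$. The \emph{wildcard} $\wild\notin\Sigma$ appears $d$ times in $P$. The pattern \emph{occurs} at position $c$ if $t_{c+x}=p_x$ for every $x$ with $p_x\neq\wild$, and the task is to find all such $0\le c\le n-m$.

\paragraph{The streaming model.}
A streaming algorithm may preprocess $P$ without restriction. It then receives $T$ character by character, and must announce each occurrence before reading past its end. Everything kept after the preprocessing counts as space, including information about $P$. We use the RAM model with words of $\Theta(\log n)$ bits, and $\tilde O$ suppresses polylogarithmic factors.

\paragraph{Related work.}
Offline, PMDW can be solved in $O(n\log m)$ time~\cite{CH02,CC07}. For streams and patterns without wildcards, Porat and Porat~\cite{PP09} achieved $O(\log m)$ words and $O(\log m)$ time per character, and Breslauer and Galil~\cite{BG14} reduced the time to a constant. Golan, Kopelowitz and Porat~\cite{GKP} extended this line of work to wildcards and proved the two theorems below.

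Later papers obtained faster algorithms with heavier tools. The same authors~\cite{GKP18} reduced PMDW to dictionary matching in many streams and reached bounds that are optimal up to polylogarithmic factors. PMDW is also a special case of the $k$-mismatch problem with $k=d$, for which Clifford, Kociumaka and Porat~\cite{CKP19} use $O(k\log\frac mk)$ words and $O(\log\frac mk(\sqrt{k\log k}+\log^3m))$ time per character. This is better than Theorem~\ref{thm:main} for large $d$, but slower for small $d$. Tradeoffs between space and total time for $k$ mismatches appear in~\cite{GKKP20}. As far as we know, the argument of~\cite{GKP} is the only earlier proof of Theorem~\ref{thm:main} for the whole range of $d$.

\subsection{Results}
Our contribution is a simpler proof of the main theorem of~\cite{GKP}, with the same bounds. We assume throughout that $n\ge m\ge2$ and $d\ge1$. (The proofs only use that $P$ has \emph{at most} $d$ wildcards, so a pattern without wildcards is covered by $d=1$.)

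\begin{theorem}[\cite{GKP}]\label{thm:main}
Streaming PMDW can be solved in $O(d\log m)$ words of space and $O(d+\log m)$ worst-case time per character, by a Monte Carlo algorithm with error probability $1/\mathrm{poly}(n)$.
\end{theorem}

The proof occupies Sections~\ref{sec:prelim}--\ref{sec:queue} and relies on no earlier result about strings. Section~\ref{sec:tradeoff} uses the same data structure to derive the second theorem of~\cite{GKP}.

\begin{theorem}[\cite{GKP}]\label{thm:tradeoff}
For every constant $0\le\delta\le1$, streaming PMDW can be solved in $\tilde O(d^{1+\delta})$ words of space and $\tilde O(d^{1-\delta})$ amortized time per character, by a Monte Carlo algorithm with error probability $1/\mathrm{poly}(n)$.
\end{theorem}

\subsection{Algorithmic Overview}

\paragraph{Overview for Theorem~\ref{thm:main}.}
We keep the framework of~\cite{PP09,BG14}, in the form given to it in~\cite{GKP}. The pattern is cut into pieces. A text position that has matched the first few pieces is a \emph{candidate}, and it waits in a queue until the next piece can be tested by a fingerprint. The whole difficulty is to store the queues in small space.

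The solution of~\cite[Sections 4 and 5]{GKP} has three stages. It first builds a special partition, in which each piece of length greater than one is preceded by an equally long stretch without wildcards. It then shows that each queue has at most one filling of the wildcards that three of its candidates can share, and stores the candidates with this filling apart from the others. Finally it counts the others, by extending a periodic substring of the text in both directions and aligning the two ends with wildcards.

Our proof needs none of these stages. We cut the pattern at the wildcards and at the powers of two, and we run-length encode the differences between consecutive queue entries. A run can end only next to two consecutive candidates that fill some wildcard differently (Lemma~\ref{lem:clean}). We follow~\cite{GKP} in charging such irregularities to wildcards, but charge them in a different way. Given an offset $r$ in the pattern, a pair of candidates blames the wildcard $w$ nearest to $r$ at which they differ. Two pairs that blame the same $w$ must span more than $|w-r|$ text positions (Lemma~\ref{lem:spacing}). Averaging over $r$ charges each wildcard $\sum_r O(1/(|w-r|+1))=O(\log m)$ in total (Lemma~\ref{lem:count}). Offsets that are far from most wildcards also serve as anchors in the offline algorithms of Bathie, Charalampopoulos and Starikovskaya~\cite{BCS24}. Here the offset $r$ appears only in the analysis.

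\paragraph{Overview for Theorem~\ref{thm:tradeoff}.}
As in~\cite{GKP}, we match the longest prefix of $P$ that can occur densely by a separate procedure, and schedule the remaining queues with a heap. Two things become easier. The separate procedure needs neither dictionary matching nor a cover of the pattern by primes. Its output can also be inserted into a queue directly, because an insertion requires only the fingerprint of the text read so far.

\section{Preliminaries}\label{sec:prelim}

For a string $S=s_0\dots s_{\ell-1}$ we write $S[a..b)=s_a\dots s_{b-1}$. A position $c\ge0$ is an \emph{$i$-occurrence} if the prefix $P[0..i)$ occurs in $T$ at $c$.

\subsection{Periods}
An integer $g\ge1$ is a \emph{period} of $S\in\Sigma^\ell$ if $s_x=s_{x-g}$ for all $g\le x<\ell$. For a string with wildcards, $g$ is a \emph{weak period} if this equality holds whenever neither side is a wildcard (see~\cite{BB99}). If a string occurs in $T$ at both $c$ and $c+g$, then $s_x$ and $s_{x-g}$ both match $t_{c+x}$. So $g$ is a weak period of the string, and a period if the string has no wildcards.

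\subsection{Fingerprints}
We use the fingerprints of Karp and Rabin~\cite{KR87}. As usual, $\Sigma$ consists of positive integers bounded by a polynomial in $n$. Fix a constant $\gamma>0$ and a prime $q=n^{O(1)}$ that exceeds $n^{\gamma+3}$ and every character. Choose $z\in\mathbb F_q\setminus\{0\}$ uniformly at random. For $S\in\Sigma^\ell$ let
\[
f(S)=\sum_{x<\ell}s_xz^x\in\mathbb F_q
\qquad\text{and}\qquad
\phi(S)=\bigl(\ell,\,f(S),\,z^{\ell},\,z^{-\ell}\bigr).
\]
A fingerprint $\phi(S)$ takes $O(1)$ words. Since $f(UV)=f(U)+z^{|U|}f(V)$, any two of $\phi(U)$, $\phi(V)$ and $\phi(UV)$ determine the third in constant time. Two different strings of the same length $\ell\le n$ have equal fingerprints only if $z$ is a root of a nonzero polynomial of degree less than $n$, which has probability at most $n/q$.

We abbreviate $\Phi(x)=\phi(T[0..x))$. Note that $\Phi(x)$ includes the number $x$.

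\section{The Partitioning and the Algorithm}\label{sec:algorithm}

\paragraph{Pattern intervals.}
Cut $[0,m)$ at the powers of two $1,2,4,\dots$, and at $w$ and $w+1$ for every wildcard position $w$. This gives $O(d+\log m)$ \emph{pattern intervals} $[i,j)$. Each piece $P[i..j)$ is either a single wildcard or a string over $\Sigma$, and in the latter case we precompute its fingerprint. The first interval is $[0,1)$, and every other interval satisfies
\begin{equation}\label{eq:doubling}
j\le 2i .
\end{equation}

\paragraph{Candidate queues.}
Let $\alpha$ be the number of text characters read so far. The \emph{candidates} of the interval $[i,j)$ at time $\alpha$ are the elements of
\[
\mathcal C_i(\alpha)=\{c \,:\, c\text{ is an $i$-occurrence and } i\le\alpha-c<j\}.
\]
The algorithm, shown in Figure~\ref{fig:algorithm}, keeps a first-in first-out queue $Q_i$ for each interval $[i,j)$. Its invariant is that at time $\alpha$,
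\begin{equation}\label{eq:invariant}
Q_i\text{ holds the fingerprints }\Phi(c+i)\text{ for }c\in\mathcal C_i(\alpha)\text{, in increasing order of }c.
\end{equation}

\begin{figure}[ht]
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\qquad\=\qquad\=\kill
\>\textsc{Initialize}\\
\>\>$\alpha\gets0$; \ $Q_0.\Enqueue(\Phi(0))$\\[1ex]
\>\textsc{Read-Character}\\
\>\>$\alpha\gets\alpha+1$; \ compute $\Phi(\alpha)$ from $\Phi(\alpha-1)$ and the new character\\
\>\>\textbf{for} each pattern interval $[i,j)$\\
\>\>\>\textbf{if} $Q_i$ has a front entry $\Phi(x)$ with $x+(j-i)=\alpha$\\
\>\>\>\>$Q_i.\Dequeue()$; \ compute $\phi(T[x..\alpha))$ from $\Phi(x)$ and $\Phi(\alpha)$\\
\>\>\>\>\textbf{if} $P[i..j)=\wild$ or $\phi(T[x..\alpha))=\phi(P[i..j))$\\
\>\>\>\>\>\textbf{if} $j=m$ \textbf{then} report $\alpha-m$ \textbf{else} $Q_j.\Enqueue(\Phi(\alpha))$\\
\>\>$Q_0.\Enqueue(\Phi(\alpha))$
\end{tabbing}
\caption{The algorithm of Theorem~\ref{thm:main}.}\label{fig:algorithm}
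\end{figure}

\begin{lemma}\label{lem:correct}
With probability at least $1-n^{-\gamma}$, invariant~\eqref{eq:invariant} holds at all times and the algorithm reports exactly the occurrences of $P$.
\end{lemma}
\begin{proof}
There are at most $m$ pieces and $n$ text positions. So, except with probability $n^3/q\le n^{-\gamma}$, no piece shares its fingerprint with a substring of $T$ different from it. Assume this, and use induction on $\alpha$.

At time $\alpha$ the only candidate that can leave the interval $[i,j)$ is $c=\alpha-j$. It is present exactly when it is an $i$-occurrence, and then its entry $\Phi(c+i)$ is at the front of $Q_i$ and is removed. The same $c$ should enter the next interval, or be reported if $j=m$, exactly when it is a $j$-occurrence. This means that it is an $i$-occurrence and $T[c+i..\alpha)$ matches $P[i..j)$, which is what the algorithm tests. The last line inserts the new $0$-occurrence $\alpha$.
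\end{proof}

\section{The Run-length Queue}\label{sec:queue}

\subsection{Implementation}
A nonempty queue with entries $\Phi(x_1),\dots,\Phi(x_s)$ is represented by $\Phi(x_1)$, $\Phi(x_s)$ and the sequence of \emph{differences}
\[
\phi(T[x_1..x_2)),\ \phi(T[x_2..x_3)),\ \dots,\ \phi(T[x_{s-1}..x_s)).
\]
The sequence is kept in a linked list with one node for each \emph{run}, that is, each maximal block of equal differences. The node stores the difference and its multiplicity. (A single run is the arithmetic progression stored in~\cite{PP09,BG14}.)

An $\Enqueue$ computes the new difference from $\Phi(x_s)$ and the new entry, and either lengthens the last run or starts a new one. A $\Dequeue$ computes $\Phi(x_2)$ from $\Phi(x_1)$ and the first difference, and shortens the first run. Both take constant time in the worst case. The representation is lossless for every $z$, and it takes $O(1)$ words plus $O(1)$ words per run.

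\subsection{Space Usage}\label{sec:space}
Fix a time $\alpha$ at which~\eqref{eq:invariant} holds. We bound the total number of runs.

\begin{definition}
A \emph{link} of $Q_i$ is a pair $(c,c')$ of consecutive elements $c<c'$ of $\mathcal C_i(\alpha)$. Its \emph{offsets} are the integers in $[0,i)$. The link \emph{agrees} at offset $x$ if $t_{c+x}=t_{c'+x}$. It is \emph{clean} if it agrees at all of its offsets, and \emph{dirty} otherwise.
\end{definition}

The difference stored for this link is $\phi(T[c+i..c'+i))$. Since $c$ and $c'$ are $i$-occurrences, a link can disagree only at wildcard positions. Different queues take their candidates from disjoint ranges of the text. Hence any two links, from the same queue or not, can be written as $(a,a')$ and $(b,b')$ with $a<a'\le b<b'$. An interval of length one has at most one candidate, so only queues $Q_i$ with $i\ge2$ have links.

The first lemma is the classical fact behind matching without wildcards (compare~\cite[Lemma 3.1]{BG14}).

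\begin{lemma}\label{lem:clean}
If $(a,b)$ and $(b,c)$ are clean links of $Q_i$, then their differences are equal.
\end{lemma}
\begin{proof}
One string $U=u_0\dots u_{i-1}$ over $\Sigma$ occurs at $a$, $b$ and $c$, so $g=b-a$ and $h=c-b$ are periods of $U$. Let $e=a+h=c-g$. Then
\[
t_{e+x}=u_{x+h}=u_x\quad(0\le x<i-h),
\qquad
t_{e+x}=u_{x-g}=u_x\quad(g\le x<i).
\]
By~\eqref{eq:doubling} we have $g+h=c-a<j-i\le i$, so the two ranges cover $[0,i)$ and $U$ occurs at $e$. Thus $e$ is an element of $\mathcal C_i(\alpha)$ strictly between $a$ and $c$, which forces $e=b$ and $g=h$. Now $T[a+i..b+i)$ and $T[b+i..c+i)$ both equal the suffix of $U$ of length $g$.
\end{proof}

It remains to count the dirty links. The next lemma uses only that two shifts commute, as in the usual proof of the weak form of the periodicity lemma~\cite{FW65}.

\begin{lemma}\label{lem:spacing}
Let $(a,a')$ and $(b,b')$ be links with $a'\le b$, and let $r$ and $w$ be offsets of both. Suppose that both links disagree at $w$, and agree at every other offset in the closed interval between $r$ and $w$. Then $b'-a>|w-r|$.
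\end{lemma}
\begin{proof}
Let $g=a'-a$ and $h=b'-b$, and suppose that $b'-a\le|w-r|$. If $r<w$, then for $y=a+w$ we have
\[
t_y=t_{y-h}=t_{y-h+g}=t_{y+g}.
\]
These equalities state, in order, that $(b,b')$ agrees at $w-(b'-a)$, that $(a,a')$ agrees at $w-h$, and that $(b,b')$ agrees at $w-(b'-a')$. They hold because all three offsets lie in $[r,w)$. Hence $(a,a')$ agrees at $w$, a contradiction.

The case $r>w$ is the mirror image. For $y=b+w$, the offsets $w+(b-a)$, $w+g$ and $w+(b'-a)$ lie in $(w,r]$ and give $t_y=t_{y+g}=t_{y+g+h}=t_{y+h}$. Hence $(b,b')$ agrees at $w$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
The queues together have at most $48\,dH_m$ dirty links, where $H_m=1+\frac12+\dots+\frac1m$.
\end{lemma}
\begin{proof}
Consider a dirty link of $Q_i$. For each integer $r$ with $i/2\le r<i$, the link picks an offset $w$ nearest to $r$ at which it disagrees, and pays $1/r$ to the pair $(r,w)$. Since $i\ge2$, there are $\lfloor i/2\rfloor\ge i/3$ such integers $r$. So every dirty link pays at least $1/3$ in total.

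Now fix a pair $(r,w)$ that is paid by $N\ge1$ links, and let $\Delta=|w-r|+1$. Each of these links belongs to an interval $[i,j)$ with $r<i\le2r$. Therefore $\Delta\le i\le2r$, and by~\eqref{eq:doubling} both ends $c$ of the link satisfy $r<\alpha-c<4r$. All $N$ links thus lie in one text range of length $3r$. Sort them from left to right, and group the first with the second, the third with the fourth, and so on. By Lemma~\ref{lem:spacing}, each group spans a distance of at least $\Delta$. Hence $\lfloor N/2\rfloor\,\Delta\le3r$, and
\[
N\le\frac{6r}{\Delta}+1\le\frac{8r}{\Delta}.
\]
So the pair $(r,w)$ receives $N/r\le8/\Delta$. Only wildcard positions $w$ are ever picked, and the total payment is at most
\[
\sum_{w\,:\,p_w=\wild}\ \sum_{r=1}^{m-1}\frac{8}{|w-r|+1}\le16\,dH_m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Figure~\ref{fig:algorithm} with run-length queues. Each character costs constant time per pattern interval, so $O(d+\log m)$ time in the worst case.

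Suppose that the event of Lemma~\ref{lem:correct} holds. Then the output is correct. By Lemma~\ref{lem:clean}, wherever one run ends and the next begins, one of the two links that meet there is dirty. So the number of runs is at most the number of queues plus twice the number of dirty links, which is $O(d\log m)$ by Lemma~\ref{lem:count}. While a character is being processed, each queue gains at most one more run. The pattern intervals and their fingerprints take $O(d+\log m)$ words.

To make the space bound unconditional, allocate all list nodes from a common pool of $O(d\log m)$ nodes, and halt if the pool runs out. This can happen only outside the event of Lemma~\ref{lem:correct}.
\end{proof}

\section{The Algorithm of Theorem~\ref{thm:tradeoff}}\label{sec:tradeoff}

This section uses one outside result, the linear-space online algorithm that is also used in~\cite{GKP}.

\begin{fact}[Clifford, Efremenko, Porat and Porat~\cite{CEPP11}]\label{fact:online}
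The occurrences of a pattern of length $M$ with wildcards can be reported online, each as soon as it ends, using $O(M)$ words and $O(1+\log^2M)$ time per character.
\end{fact}

\subsection{Patterns with a Small Weak Period}
We store a nearly periodic text by its mismatches against its own shift, as in~\cite{CFPSS16,CKP19}. A running time similar to the one below is obtained for $k$ mismatches in~\cite{GKKP20} by sparse convolutions. For wildcards, it is enough to align one such mismatch with the pattern and verify directly, a familiar step in offline algorithms (see~\cite{BCS24}).

\begin{lemma}\label{lem:weak}
Let $S=s_0\dots s_{M-1}$ have at most $d$ wildcards and a weak period $\rho\le d\le M$. The occurrences of $S$ can be reported by a deterministic streaming algorithm using $O(d)$ words and $\tilde O(1+d^2/M)$ amortized time per character.
\end{lemma}
\begin{proof}
Let $X$ be the set of $x\in[0,M)$ such that $x<\rho$, or $s_x=\wild$, or $s_{x-\rho}=\wild$. Then $|X|\le3d$, and $s_x=s_{x-\rho}\in\Sigma$ for every other $x\in[0,M)$. Call a text position $y$ a \emph{break} if $y<\rho$ or $t_y\ne t_{y-\rho}$. By induction on $x$, the string $S$ occurs at $c$ if and only if
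\begin{enumerate}
\item[(i)] every break in the \emph{window} $[c,c+M)$ lies in $c+X$, and
\item[(ii)] $t_{c+x}$ matches $s_x$ for every $x\in X$.
\end{enumerate}
We store the sorted set $X$ with the characters $s_x$ for $x\in X$, the last $\rho$ text characters, the last $\rho$ answers, and the last $3d+1$ breaks $y$, each with $t_{y-\rho}$ if $y\ge\rho$.

\emph{Testing a window.} The window that has just ended can be tested in $O(d)$ time. If it contains $3d+1$ stored breaks, then (i) fails. Otherwise all of its breaks are stored. Copy the last $\rho$ characters into an array $A$ indexed by position modulo $\rho$, and visit the breaks of the window and the positions of $c+X$ from right to left. On leaving a break $y\ge\rho$, set $A[y\bmod\rho]\gets t_{y-\rho}$. Within a residue class the text changes only at breaks, so $A[y\bmod\rho]=t_y$ whenever we arrive at a position $y$. This pass therefore decides (i) and (ii).

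\emph{Choosing the windows to test.} If the window at $c$ has no break, then $c\ge\rho$ and the window has the same contents as the one at $c-\rho$, so we repeat that answer. For the other windows we maintain a \emph{witness}, which is a break $y$ in the window. We keep the previous witness if it is still in the window, and otherwise take the most recent break. If $y-c\notin X$, which we check by binary search, then (i) fails. Otherwise we run the test.

Each witness causes at most $3d$ tests. Let $y_1<y_2<y_3$ be successive witnesses. Then $y_2$ was the last break of a window starting at some $c>y_1$, and so $y_3\ge c+M>y_1+M$. Thus the first $\alpha\ge M$ characters produce $O(\alpha/M)$ witnesses, and the tests cost $O(\alpha d^2/M)$ time in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tradeoff}}
Let $\tau=\lceil d^\delta\rceil\le d$, and let $P[0..M)$ be the longest prefix of $P$ that has a weak period at most $\tau$. Trivially $M\ge\tau$.

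\paragraph{Matching the prefix.}
We find the $M$-occurrences by Fact~\ref{fact:online} if $M\le d\tau$, and by Lemma~\ref{lem:weak} otherwise. In both cases this takes $O(d\tau)$ words and $\tilde O(d/\tau)$ amortized time per character. If $M=m$, we are done.

\paragraph{Matching the rest.}
If $M<m$, add a cut at $M$ to the partition of Section~\ref{sec:algorithm}, and discard the queues $Q_i$ with $i<M$. Whenever an $M$-occurrence ends at the current time $\alpha$, enqueue $\Phi(\alpha)$ in $Q_M$. The extra cut preserves~\eqref{eq:doubling}, so Lemma~\ref{lem:correct} and Section~\ref{sec:space} apply unchanged to the remaining queues. Instead of scanning all the queues at every step, keep the nonempty ones in a binary heap, keyed by the time $x+(j-i)$ at which the front entry $\Phi(x)$ is due. Each queue entry then costs $O(\log m)$ time.

\paragraph{Complexities.}
During the first $\alpha$ characters, $Q_M$ receives at most $\alpha$ entries. For $i>M$, the prefix $P[0..i)$ is longer than $\tau$ and has no weak period at most $\tau$. So its occurrences are more than $\tau$ apart, and $Q_i$ receives at most $\alpha/\tau$ entries. There are $O(d+\log m)$ queues, and hence the amortized time per character is $\tilde O(d/\tau)=\tilde O(d^{1-\delta})$. The space is $O(d\tau+d\log m)=\tilde O(d^{1+\delta})$ words. \qed

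\end{document}
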